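\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Lee--Yang Theorem for the $\theta$-Vacua\\ in the Leutwyler--Smilga Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The zeros of the QCD partition function, summed over all winding numbers, are studied in the Leutwyler--Smilga regime. For any number of flavors, arbitrary positive quark masses and all three patterns of chiral symmetry breaking, we prove that every zero in the complex $\theta$-plane is simple and lies on $\re\theta=\pi$ modulo $2\pi$. We also obtain a sharp zero-free region for one complex quark mass. The partition function therefore factorizes, and the topological charge is distributed like the charge of an ideal Fermi gas. This gives bounds on the energy density and the topological density at every volume, and it identifies the discontinuity in Dashen's phenomenon with the density of zeros at $\theta=\pi$.
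\end{abstract}

\section{Introduction}

Experiment forces the vacuum angle $\theta$ of QCD to be extremely small, but the theory itself has a rich structure at nonzero $\theta$. The best known example is Dashen's phenomenon \cite{Dashen}, in which CP breaks spontaneously at $\theta=\pi$. Lattice simulations at real $\theta$ face a complex weight, so most of what is known comes from effective Lagrangians \cite{WDV}. According to Yang and Lee \cite{YL}, a phase transition occurs when complex zeros of the partition function approach the real axis. It is therefore natural to ask where the zeros in $\theta$ lie.

We answer this question for a box whose side is large compared with hadronic lengths and small compared with the pion Compton wavelength. Only the constant Goldstone modes then contribute at leading order, and the partition function is an integral over the vacuum manifold \cite{GL,LS}. It depends on $\theta$ and on $\mu_f=m_f\Sigma V$, where $m_f$ are the quark masses, $\Sigma$ is the chiral condensate and $V$ is the four-volume. All statements below concern this integral.

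\section{Results}

The sum over winding numbers is known in closed form for one and two flavors \cite{LS,SV,Damgaard}. Lenaghan and Wilke \cite{LW} reduced it to $N_f-2$ integrations for $N_f$ fundamental flavors and $N_c\ge3$; see also the summary \cite{Len} and the later study of the Dirac spectrum at fixed $\theta$ \cite{KVW}. The closest earlier work is that of Akemann, Lenaghan and Splittorff \cite{ALS}. They located the zeros for two flavors, where the partition function is a single Bessel function, and left $N_f>2$ open. Zeros at fixed topology were studied in Ref.~\cite{JLOS}, and zeros of a sum over instantons alone in Ref.~\cite{HU}. For equal masses and the $SU(N_f)$ integral, the Fourier coefficients are Toeplitz determinants. The location of the zeros is then an instance of a conjecture of Fisk \cite{Fisk}, whose $2\times2$ case was proved by Br\"and\'en \cite{Branden}. Unequal masses do not have this form. We know of no earlier result that locates the zeros for three or more flavors with unequal masses.

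Write $N=N_f\ge2$ and $\mathcal M=\mathrm{diag}(\mu_1,\dots,\mu_N)$. The partition function is
\begin{equation}\label{Z}
\Z(\theta)=\int_{\det U=1}dU\,
\exp\Big[\tfrac12\tr\mathcal M\big(e^{i\theta/N}U+e^{-i\theta/N}U^\dagger\big)\Big]
=\sum_{\nu\in\mathbb Z}e^{i\nu\theta}\Z_\nu ,
\end{equation}
with normalized invariant measure. The three patterns are labeled by the Dyson index $\beta$ \cite{SV}:
\begin{center}
\begin{tabular}{clll}
$\beta$ & quarks & unitary matrices $U$ & manifold $\det U=1$\\ \hline
2 & fundamental, $N_c\ge3$ & $N\times N$ & $SU(N)$\\
1 & fundamental, $N_c=2$ & $2N\times2N$, self-dual & $SU(2N)/Sp(2N)$\\
4 & adjoint & $N\times N$, symmetric & $SU(N)/SO(N)$
\end{tabular}
\end{center}
For $\beta=1$, the trace and determinant count each doubly degenerate eigenvalue once. For $\beta=4$, $\theta$ stands for the vacuum angle divided by $N_c$. In each case $\Z$ is entire, even and $2\pi$-periodic in $\theta$, and it is positive for real $\theta$ and real masses.

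\begin{theorem}
Let $N\ge2$, $\beta\in\{1,2,4\}$ and $\mu_2,\dots,\mu_N>0$.

{\rm(i)} $\Z\ne0$ whenever $\re\mu_1>0$ and $|\re\theta|+|\arg\mu_1|<\pi$.

{\rm(ii)} If also $\mu_1>0$, the zeros of $\Z(\theta)$ are simple. They are the points $\theta=\pi\pm iy_k$ modulo $2\pi$, for an infinite sequence $0<y_1<y_2<\cdots$, and
\begin{equation}\label{prod}
\Z(\theta)=\Z(0)\prod_{k\ge1}\Big(1-p_k\sin^2\frac\theta2\Big),
\qquad p_k=\frac1{\cosh^2(y_k/2)} .
\end{equation}
\end{theorem}

The proof is given in Section 3. Both angular bounds in (i) are sharp. For $N=\beta=2$ the zeros are $\mu_1=-\mu_2\cos\theta\pm i(j^2+\mu_2^2\sin^2\theta)^{1/2}$, where $j>0$ is a zero of $J_1$. For $0\le\theta\le\pi$, $|\arg\mu_1|$ tends to $\pi/2$ as $j\to\infty$ and to $\pi-\theta$ as $\mu_2\to\infty$.

The vacuum properties follow from (\ref{prod}). Each factor equals
\[
\frac{(1+e^{-y_k+i\theta})(1+e^{-y_k-i\theta})}{(1+e^{-y_k})^2}.
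\]
At $\theta=0$ the topological charge is thus distributed exactly like the net charge of free fermions and antifermions with occupation probabilities $1/(1+e^{y_k})$. Convolution preserves log-concavity, so $\Z_\nu^2\ge\Z_{\nu-1}\Z_{\nu+1}$ for all $\nu$ and all masses.

Define the energy density $\E=-V^{-1}\log\Z$, the topological density $\sigma=\partial_\theta\E$ and the susceptibility $\chi=\partial_\theta^2\E(0)$. Then
\begin{equation}\label{sigma}
\sigma(\theta)=\frac1V\sum_k\frac{\sin\theta}{\cosh y_k+\cos\theta},
\qquad \chi=\frac1{2V}\sum_kp_k .
\end{equation}
Since $0<p_k<1$, for $0<\theta<\pi$ we have
\begin{gather}
\chi\sin\theta<\sigma(\theta)<2\chi\tan\frac\theta2 ,\nonumber\\
\chi(1-\cos\theta)<\E(\theta)-\E(0)<-2\chi\log\cos^2\frac\theta2 .\label{bounds}
\end{gather}
The energy density therefore rises strictly from $\theta=0$ to $\theta=\pi$, and it lies above the dilute instanton gas curve with the same $\chi$. In the expansion $\E(\theta)-\E(0)=\frac12\chi\theta^2(1+b_2\theta^2+\cdots)$,
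\[
b_2=-\frac1{12}+\frac{\sum p_k^2}{8\sum p_k},
\qquad\text{so}\qquad -\frac1{12}<b_2<\frac1{24}.
\]
For two flavors, $\sigma$ is proportional to the chiral condensate \cite{ALS,Len}. For general $N$, we show in Section 3.4 that each condensate $\Sigma_f=-\partial\E/\partial m_f$ obeys
\begin{equation}\label{cond}
m_f\Sigma_f(\theta)\ge\sigma(\theta)\cot\theta,\qquad 0<\theta<\pi .
\end{equation}

Finally, let $V\to\infty$ in (\ref{Z}) at fixed $m_f$. For real $\theta$, $\E$ converges by Laplace's method, and $|\E|\le\Sigma\sum_fm_f$. The lower bound in (\ref{bounds}) then keeps $\chi$ bounded. On the strip $|\re\theta|<\pi$, the variable $\sin^2(\theta/2)$ avoids $[1,\infty)$. By (\ref{prod}), $|\E(\theta)-\E(0)|$ is at most a constant times $\chi$ on each compact subset of the strip. Vitali's theorem shows that $\E$ converges to an analytic function on the whole strip. Stieltjes inversion of (\ref{sigma}) gives the limit of $V^{-1}\sum_k\delta(y-y_k)$ on $y>0$, in the sense of distributions:
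\[
\rho(y)=\frac1\pi\,\re\,\sigma(\pi-0+iy).
\]
If $\rho$ is continuous at the origin, $\sigma$ drops by $2\pi\rho(0)$ across $\theta=\pi$. For degenerate masses the known limit is $\E=-Nm\Sigma\cos(\theta/N)$ \cite{WDV}, so that
\[
\rho(y)=\frac{m\Sigma}{\pi}\sin\frac\pi N\,\cosh\frac yN
\]
for all three patterns. Dashen's transition is the point where this single line of zeros reaches the real axis.

\section{Zeros of the Partition Function}

We approximate $\Z$ by polynomials in the two variables $\mu_1e^{\pm i\theta}$, and lower the other masses continuously from a point where those flavors decouple. Zeros can leave their line only through a singular point of a real algebraic curve. The differential equation obeyed by the polynomials excludes such points.

Call a function $G(a,b)$ \emph{stable} if it is entire, real for real arguments, and nonzero for $\im a>0>\im b$. By conjugation it is also nonzero for $\im a<0<\im b$. The use of stable polynomials for Lee--Yang theorems is due to earlier authors \cite{LiebSokal,BB}. The idea that smooth real-rooted hypersurfaces survive perturbation goes back to Nuij \cite{Nuij}.

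\subsection{Polynomial approximation}

Put $\kappa=2/\beta$ and $K=(N-1)\kappa$. For a partition $\lambda$ with at most $N$ parts, let $[x]_\lambda=\prod_i(x-(i-1)\kappa)_{\lambda_i}$, where $(x)_l$ is the rising factorial. Let $C_\lambda$ be the Jack polynomial with parameter $1/\kappa$, normalized by $\sum_{|\lambda|=l}C_\lambda(t)=(\sum_ft_f)^l$. It is symmetric, has nonnegative coefficients, and has degree $\lambda_1$ in each variable \cite{Macdonald}. The Fourier coefficients satisfy $\Z_{-\nu}=\Z_\nu$ and, for $\nu\ge0$,
\begin{equation}\label{Znu}
\Z_\nu=\frac{\prod_f(\mu_f/2)^\nu}{\prod_{j=0}^{N-1}(1+j\kappa)_\nu}
\sum_\lambda\frac{C_\lambda(\mu_1^2/4,\dots,\mu_N^2/4)}{|\lambda|!\,[\nu+1+K]_\lambda}.
\end{equation}

This is a standard consequence of the theory of Faraut and Kor\'anyi \cite{FK}. Without the condition $\det U=1$, the matrices in the table form the Shilov boundary $S$ of a symmetric domain of tube type, and $\Z_\nu=\int_S(\det U)^{-\nu}e^{\tr z(U+U^\dagger)}dU$ with $z=\mathcal M/2$. One has $e^{\tr zw^\dagger}=\sum_\lambda E_\lambda(z,w)$ and $E_\lambda(z,z)=C_\lambda(z^2)/|\lambda|!$. Here $[1+K]_\lambda E_\lambda$ are the reproducing kernels of mutually orthogonal subspaces $\mathcal P_\lambda\subset L^2(S)$. Multiplication by $(\det U)^\nu$ maps $\mathcal P_\lambda$ isometrically onto $\mathcal P_{\lambda+\nu}$, where $\nu$ is added to all $N$ parts. Expanding both exponentials gives $\Z_\nu=(\det z)^\nu\sum_\lambda E_\lambda(z,z)/[1+K]_{\lambda+\nu}$, which is (\ref{Znu}).

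Fix an integer $n\ge1$. For $0\le\nu\le n$ define
\begin{gather*}
W_\nu(t)=c_\nu\sum_\lambda\frac{[\nu-n]_\lambda[-n]_\lambda}{[\nu+1+K]_\lambda}\,\frac{C_\lambda(t)}{|\lambda|!},
\qquad W_{-\nu}=(t_1\cdots t_N)^\nu W_\nu,\\
c_\nu^{-1}=\prod_{j=0}^{N-1}\Gamma(\nu+1+j\kappa)\,\Gamma(n-\nu+1+j\kappa).
\end{gather*}
Only partitions with $\lambda_1\le n-\nu$ contribute, and their coefficients are positive. Write $t'=(t_2,\dots,t_N)$ and set
\[
F_N(X;t)=\sum_{\nu=-n}^nX^\nu W_\nu(t),\qquad G(a,b)=F_N(a;ab,t').
\]
For positive $t'$, $G$ is a polynomial of degree $n$ in each of $a$ and $b$, with nonnegative coefficients. The four corner coefficients, those of $1$, $a^n$, $b^n$ and $a^nb^n$, are positive. For one flavor,
\begin{equation}\label{one}
F_1(X;t_1)=(1+X)^n(1+t_1/X)^n/n!\,.
\end{equation}

The sum in $W_\nu$ is the Jack hypergeometric function ${}_2F_1(\nu-n,-n;\nu+1+K;t)$. Let $D_i=t_i\partial/\partial t_i$. By Kaneko's theorem \cite{Kaneko}, $W_\nu$ is, up to a constant, the unique symmetric function analytic at $t=0$ that is annihilated by the $N$ operators
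\begin{equation}\label{kaneko}
D_i(D_i+\nu)-t_i(D_i+\nu-n)(D_i-n)
+\kappa\sum_{j\ne i}\frac{t_i(1-t_j)}{t_i-t_j}(D_i-D_j).
\end{equation}
Shifting every $D_i$ by $\nu$ shows that $W_{-\nu}$ is annihilated by the same operators with $\nu\to-\nu$.

Acting on $G$, the operators $D_1$ and $D_1+\nu$ become $D_b=b\partial_b$ and $D_a=a\partial_a$. Dividing the equation with $i=1$ by $t_1=ab$ gives
\begin{equation}\label{pde}
(1-ab)G_{ab}+n(aG_a+bG_b-nG)
+\kappa\sum_{j\ge2}(1-t_j)\frac{(D_j-D_b)G}{t_j-ab}=0 .
\end{equation}
The quotients are polynomials, because $F_N$ is symmetric in $t$. For the inverted polynomial $\tilde G(a,b)=(ab)^nG(1/a,1/b)$, the substitutions $D_a\to n-D_a$ and $D_b\to n-D_b$ give
\begin{equation}\label{pdeinv}
(1-ab)\tilde G_{ab}+n(a\tilde G_a+b\tilde G_b-n\tilde G)
+\kappa\sum_{j\ge2}(1-t_j)\frac{(D_j+D_b-n)\tilde G}{1-ab\,t_j}=0 .
\end{equation}
Clearly $\tilde G$ is stable if and only if $G$ is.

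A flavor decouples at $t_1=1$. There the term $j=1$ drops out of (\ref{kaneko}) for $i\ge2$. By uniqueness, $W_\nu(1,t')$ is a multiple of the $(N-1)$-flavor function $W^{(N-1)}_\nu(t')$. The constant is found at $t'=0$ from the classical sum
\[
{}_2F_1(\nu-n,-n;\nu+1+K;1)=\frac{\Gamma(2n+1+K)\,\Gamma(\nu+1+K)}{\Gamma(n+1+K)\,\Gamma(n+\nu+1+K)} .
\]
Up to a positive factor independent of $X$ and $t'$, we obtain
\begin{equation}\label{dec}
F_N(X;1,t')\propto\sum_{\nu=-n}^n\frac{X^\nu\,W_\nu^{(N-1)}(t')}{\Gamma(n+1+K+\nu)\,\Gamma(n+1+K-\nu)} .
\end{equation}

This is a Schur--Szeg\H{o} composition. For $p=\sum_k\binom{2n}{k}u_kX^k$ and $q=\sum_k\binom{2n}{k}u'_kX^k$, write $p*q=\sum_k\binom{2n}{k}u_ku'_kX^k$. Then (\ref{dec}) says that $X^nF_N(X;1,t')\propto(X^nF_{N-1})*q_K$, where
\[
q_K=\sum_{k=0}^{2n}\binom{2n}{k}\frac{X^k}{\Gamma(k+1+K)\Gamma(2n-k+1+K)}
\propto(1-X)^{2n}P^{(K,K)}_{2n}\Big(\frac{1+X}{1-X}\Big).
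\]
The Jacobi polynomial has simple zeros in $(-1,1)$, so $q_K$ has $2n$ simple negative zeros.

We use Szeg\H{o}'s composition theorem \cite{RS} in the following form. Let $p$ and $q$ have degree $2n$, and let $q$ have only negative zeros. If all zeros of $p$ are real, so are those of $p*q$. If all zeros of $p$ lie in the open upper half-plane, so do those of $p*q$.

\subsection{Multiple zeros}

The first lemma restricts the motion of a multiple real zero. The second describes a real zero of a stable function.

\begin{lemma}\label{L1}
Let $g(x,s)$ be real analytic near $(0,0)$, with $g(x,0)=cx^d+O(x^{d+1})$, $c\ne0$ and $d\ge2$. Suppose that for small $s\ge0$ all zeros of $g(\cdot,s)$ near $0$ are real. Then
\[
\partial_sg(x,0)=e\,x^{d-2}+O(x^{d-1}),\qquad e/c\le0 .
\]
\end{lemma}

\begin{proof}
Let $0\le k\le d-2$. By Rolle's theorem the $d-k$ zeros of $\partial_x^kg(\cdot,s)$ near $0$ are real. As $s\downarrow0$,
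\[
s^{-1}(\partial_x^kg)\big(s^{1/(d-k)}y,\,s\big)\longrightarrow
\frac{c\,d!}{(d-k)!}\,y^{d-k}+\partial_x^k\partial_sg(0,0).
\]
By Hurwitz's theorem the limit has only real zeros. Its constant term must therefore vanish if $d-k\ge3$. If $d-k=2$, the ratio of this term to $c$ is nonpositive.
\end{proof}

\begin{lemma}\label{L2}
Let $G$ be stable and vanish to order $d\ge1$ at a real point $(a_*,b_*)$. Let $P$ be the homogeneous part of degree $d$ of its Taylor series there, and let $v=(v_1,v_2)$ with $v_1>0>v_2$. Then $P(v)\ne0$. If $d\ge2$, then $P_{ab}(v)/P(v)\le0$, and equality implies that $G$ is divisible by $(a-a_*)^d$ or by $(b-b_*)^d$.
\end{lemma}

\begin{proof}
$P$ is the limit of $\epsilon^{-d}G(a_*+\epsilon a,b_*+\epsilon b)$, so it is stable by Hurwitz's theorem. For $\im a>0>\im b$, the ratio $a/b$ takes every value outside $[0,\infty)$. Hence $P$ is a constant times $\prod_k\ell_k$, where $\ell_k=\alpha_ka-\alpha_k'b$ and $\alpha_k,\alpha_k'\ge0$ are not both zero. Each $\ell_k(v)$ is positive, and
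\[
\frac{P_{ab}(v)}{P(v)}=-\sum_{k\ne l}\frac{\alpha_k\alpha_l'}{\ell_k(v)\ell_l(v)}\le0 .
\]
For $d\ge2$, equality forces all $\alpha_k'$ to vanish or all $\alpha_k$ to vanish. The two cases are symmetric, so take $P\propto a^d$.

By the Weierstrass preparation theorem, $G$ is locally a nonvanishing function times $\prod_{k=1}^d(a-a_k(b))$. The function $h(b)=\sum_k(a_k(b)-a_*)$ is analytic. It vanishes to at least second order at $b_*$, because $P$ has no term $a^{d-1}b$. For $\im b<0$, stability gives $\im a_k(b)\le0$ and so $\im h\le0$. A nonzero analytic function with a multiple zero at $b_*$ takes values with positive imaginary part in every lower half-disc around $b_*$. Thus $h\equiv0$, and every $a_k(b)$ is real for $\im b<0$. The elementary symmetric functions of the $a_k$ are then analytic and real on an open set, hence constant. This gives $a_k\equiv a_*$.
\end{proof}

\subsection{Arbitrary masses}

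\begin{proposition}
For all $N\ge1$, $n\ge1$ and $t'\in(0,1]^{N-1}$, the polynomial $G$ is stable.
\end{proposition}

We shall repeatedly use the following remark. If $G$ is stable at $t'$, then $F_N(X;t_1,t')=G(X,t_1/X)$ has only real zeros in $X$ for \emph{every} $t_1>0$.

\begin{proof}
For $N=1$ the claim follows from (\ref{one}). Let $N\ge2$ and assume it for $N-1$.

\medskip\noindent
\emph{Step 1: the zeros of $G(a,1/a)=F_N(a;1,t')$ are simple.}
By induction and the remark, $p=X^nF_{N-1}(X;t')$ has only real zeros. All its coefficients are positive. Every real polynomial $q$ of degree $2n$ close to $q_K$ has negative zeros, so $p*q$ has only real zeros. The map $q\mapsto p*q$ is a linear bijection. Hence all real polynomials of degree $2n$ close to $p*q_K$ have only real zeros. This is impossible if $p*q_K$ has a multiple zero. (For more general results on such multiplicities see Ref.~\cite{KS}.)

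\medskip\noindent
\emph{Step 2: $G$ is stable at $t'=(1,\dots,1)$.}
Apply (\ref{dec}) $N-1$ times, using the symmetry of $F_N$, and then use (\ref{one}). This shows that $u^nF_N(au;ab,1,\dots,1)$ is proportional to the composition of $(1+au)^n(u+b)^n$ with $q_\kappa,q_{2\kappa},\dots,q_K$. For $\im a>0>\im b$, both $-1/a$ and $-b$ lie in the upper half-plane. So do all zeros of the composition, and $u=1$ is not one of them.

\medskip
Let $\mathcal T$ be the set of $T\in(0,1]$ such that $G$ is stable on the whole cube $t'\in[T,1]^{N-1}$. It contains $1$, and it is closed in $(0,1]$ by Hurwitz's theorem. It remains to show that it is open. Fix $T\in\mathcal T$ and $t'$ in the cube, and regard $G=0$ as a curve of bidegree $(n,n)$ in $\mathbb{RP}^1\times\mathbb{RP}^1$. The curve avoids the four corners with coordinates $0$ and $\infty$. Each of its points is therefore a finite zero of $G$ or of $\tilde G$, in coordinates with $ab\le1$.

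\medskip\noindent
\emph{Step 3: the curve has no singular point.}
Suppose that $G$ or $\tilde G$ vanishes to order $d\ge2$ at a real point $(a_*,b_*)$ with $\tau=a_*b_*\le1$. By Step 1, $\tau<1$.

In the case of $G$ we may also assume that $\tau\le t_j$ for all $j$. Otherwise the smallest $t_j$ satisfies $T\le t_j<\tau<1$. The function $F_N(X;\tau,t')$ has a multiple zero at $X=a_*$ and is unchanged when $\tau$ and $t_j$ are exchanged. The new parameters lie in the cube. The new $G$ has a multiple zero along the hyperbola $ab=t_j$ at $a=a_*$. That point is singular, because $P(v)\ne0$ in Lemma~\ref{L2} when $v$ is tangent to the hyperbola. We use this point instead.

Write $H$ for whichever of $G$ and $\tilde G$ is under consideration, and $P$ for its leading Taylor part. Consider the path
\[
\gamma(x)=
\begin{cases}
\big(a_*+x,\ \tau/(a_*+x)\big),&\tau>0,\\
(a_*+x,\ b_*-x),&\tau\le0,
\end{cases}
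\qquad v=\gamma'(0).
\]
It maps $\im x>0$ into the region $\im a>0>\im b$. Thus $H(\gamma(x))$ has only real zeros for all parameters in the cube. Along the path,
\begin{gather*}
H=P(v)x^d+O(x^{d+1}),\qquad H_a,\,H_b=O(x^{d-1}),\\
H_{ab}=P_{ab}(v)x^{d-2}+O(x^{d-1}).
\end{gather*}
We now extract the coefficient of $x^{d-2}$ in (\ref{pde}) or (\ref{pdeinv}). Terms with $t_j=1$ vanish. The remaining terms of the sum over $j$ are of two kinds.

(a) The denominator is nonzero at $x=0$. It is then positive, being $t_j-\tau$ for $G$ and $1-\tau t_j$ for $\tilde G$. We can increase $t_j$ inside the cube, so Lemma~\ref{L1} gives $\partial H/\partial t_j=e_jx^{d-2}+O(x^{d-1})$ with $e_j/P(v)\le0$. The term contributes $w_je_j$, where $w_j>0$ is $\kappa t_j(1-t_j)$ divided by the denominator.

(b) $H=G$ and $t_j=\tau$. Let $g(x,s)$ be $F_N$ evaluated at
\[
X=a_*+x,\qquad t_1=\tau-\sqrt s,\qquad t_j=\tau+\sqrt s,
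\]
with the other parameters fixed. By symmetry $g$ is a polynomial in $s$, and $g(x,0)=G(\gamma(x))$. For small $s\ge0$ its zeros are real by the remark, since $t_1>0$ and $t_j$ stays in $[T,1]$. Moreover $\partial_sg=(\partial_{t_1}-\partial_{t_j})F_N/(t_1-t_j)$. Along $\gamma$, the quotient in (\ref{pde}) is therefore
\[
\frac{(D_1-D_j)F_N}{t_1-t_j}\bigg|_{t_1=t_j=\tau}=\frac{G_b}{a}+\tau\,\partial_sg(x,0).
\]
The first term on the right is $O(x^{d-1})$. By Lemma~\ref{L1}, the contribution is again $w_je_j$ with $e_j/P(v)\le0$, now with $w_j=\kappa\tau(1-\tau)>0$.

Altogether,
\begin{equation}\label{key}
(1-\tau)\frac{P_{ab}(v)}{P(v)}+\sum_{j:\,t_j<1}w_j\frac{e_j}{P(v)}=0 .
\end{equation}
No term is positive, so $P_{ab}(v)=0$. By Lemma~\ref{L2}, $H$ is divisible by $(a-a_*)^2$ or by $(b-b_*)^2$. The corresponding number $a_*$ or $b_*$ is nonzero, because $H(0,0)\ne0$. Then $H(a,1/a)$ has a multiple zero, which contradicts Step 1.

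\medskip\noindent
\emph{Step 4: every real polynomial of bidegree $(n,n)$ close to $G$ is stable.}
For $a\in\mathbb{RP}^1$, regard $G(a,\cdot)$ as a binary form of degree $n$. By Hurwitz's theorem it either vanishes identically or has all its zeros in $\mathbb{RP}^1$.

Suppose it vanishes identically at $a=a_*$. The corner coefficients show that $a_*\ne0,\infty$, and $G=(a-a_*)G_1$ with $G_1$ stable. The form $G_1(a_*,\cdot)$ has a zero in $\mathbb{RP}^1$, and this is a singular point of the curve. Suppose next that $G(a_*,\cdot)$ has a multiple zero. Lemma~\ref{L1}, applied to both variations $a=a_*\pm s$, gives $G_a=0$ there, so this point is singular too. (At infinity one uses $\tilde G$.) Step 3 excludes both possibilities.

Thus $G(a,\cdot)$ has $n$ distinct zeros in $\mathbb{RP}^1$ for every $a\in\mathbb{RP}^1$. By compactness the same holds for every nearby real polynomial $G'$. In particular, $G'(a,b)\ne0$ for $a\in\mathbb{RP}^1$ and $\im b<0$. The number of zeros of $G'(\cdot,b)$ in the upper half-plane is therefore the same for all $b$ with $\im b<0$. At $b=-i$, $G$ has no zeros in the closed upper half-plane, including $\infty$, and so neither has $G'$. Hence $G'$ is stable.

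\medskip
The cube is compact and $G$ depends continuously on $t'$, so $\mathcal T$ is open. Therefore $\mathcal T=(0,1]$.
\end{proof}

\subsection{The limit $n\to\infty$}

We first enlarge the zero-free region. By the Proposition, $G\ne0$ when $(\arg a,\arg b)$ lies in $(0,\pi)\times(-\pi,0)$ or in $(-\pi,0)\times(0,\pi)$. Since its coefficients are nonnegative, $G\ne0$ also for $|\arg a|,|\arg b|<\pi/(4n)$. These three squares form a connected open set. Bochner's tube theorem \cite{Hormander} states that a function holomorphic on a connected open tube extends to the convex hull of the tube. Applied to $1/G$ as a function of $\log a$ and $\log b$, it gives $G\ne0$ for
\begin{equation}\label{hex}
|\arg a|<\pi,\qquad|\arg b|<\pi,\qquad|\arg a+\arg b|<\pi .
\end{equation}

Now set
\[
t_f=\frac{\mu_f^2}{4},\qquad X=e^{i\theta}\prod_f\frac{\mu_f}{2},
\]
and consider $c_0^{-1}F_N(X/n^N;t/n^2)$. As $n\to\infty$,
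\[
\frac{c_\nu}{c_0\,n^{N\nu}}\to\prod_{j=0}^{N-1}\frac1{(1+j\kappa)_\nu},
\qquad
\frac{[\nu-n]_\lambda[-n]_\lambda}{n^{2|\lambda|}}\to1 .
\]
These two ratios are at most $(1+K)^{N\nu}$ and $(1+K)^{2|\lambda|}$ times their limits. The series is thus dominated by (\ref{Z}) and (\ref{Znu}) with masses $(1+K)|\mu_f|$ and angle $i\im\theta$. It converges locally uniformly to $\Z$.

For large $n$ all $t_j/n^2$ with $j\ge2$ lie in $(0,1]$. The variables $a=X$ and $b=t_1/X$ are positive multiples of $\mu_1e^{i\theta}$ and $\mu_1e^{-i\theta}$. The conditions (\ref{hex}) become $|\re\theta|+|\arg\mu_1|<\pi$ and $|\arg\mu_1|<\pi/2$. Hurwitz's theorem now proves part (i) of the Theorem.

Write $\Z=\G(a,b)$ in these variables. By Hurwitz's theorem $\G$ is stable for all positive $t'$, and (\ref{pde}) becomes
\[
\G_{ab}-\G+\kappa\sum_{j\ge2}\frac{(D_j-D_b)\G}{t_j-ab}=0 .
\]
Let all masses be positive. By (i) and periodicity, every zero has $\re\theta=\pi$ modulo $2\pi$. Suppose that one of them is multiple, and label the flavors so that $\mu_1$ is the smallest mass. By Lemma~\ref{L2}, $\G$ has a singular point with $a_*,b_*<0$, and $\tau=a_*b_*\le t_j$ for all $j$. The calculation leading to (\ref{key}) applies with the factors $1-\tau$ and $1-t_j$ replaced by $1$ and the sum running over all $j\ge2$. It shows that $\G$ vanishes on the whole line $a=a_*$ or on the whole line $b=b_*$. Each of these lines contains a point with $\theta=\pi$ and $\mu_1>0$, where $\Z>0$. This contradiction shows that the zeros are simple.

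Being even and periodic, $\Z$ is an entire function of $\sin^2(\theta/2)$. By (\ref{Z}), $|\Z|\le\exp(\mathrm{const}\cdot e^{|\im\theta|/N})$, so its order in this variable is at most $1/N<1$. It is not a polynomial, since every $\Z_\nu$ is positive. By Hadamard's theorem it has infinitely many zeros and is a product of genus zero. At $\theta=\pi\pm iy_k$ we have $\sin^2(\theta/2)=\cosh^2(y_k/2)$, and $y_k\ne0$ because $\Z(\pi)>0$. This proves (\ref{prod}) and completes the proof of the Theorem.

It remains to derive (\ref{cond}). For $\im b<0$, the zeros of $G(\cdot,b)$ lie in the closed lower half-plane. Hence $\im(G_a/G)\le0$ for $\im a>0$, and this passes to the limit $\G$. For positive masses and $0<\theta<\pi$,
\[
a\,\partial_a\log\G=\tfrac12\big(\mu_1\partial_{\mu_1}-i\partial_\theta\big)\log\Z
=\tfrac12V\big(m_1\Sigma_1+i\sigma\big).
\]
Since $\arg a=\theta$, we get $\im[e^{-i\theta}(m_1\Sigma_1+i\sigma)]\le0$. This is (\ref{cond}) for $f=1$, and the other flavors follow by symmetry.

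\end{document}
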